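\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathds{1}}

\title{A short proof of local contraction\\ for critical affine recursions of $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X^x_{n+1}=A_{n+1}X^x_n+B_{n+1}$ be an affine recursion in $\R^d$ with i.i.d.\ coefficients, whose linear part is strongly irreducible and proximal with top Lyapunov exponent zero. Aoun, Brofferio and Peign\'e recently proved that it is locally contractive in every direction. We give a short proof of their theorem under the same assumptions. We show that, for a fixed affine hyperplane $H$, the set of starting points $x$ such that $X_n^x\in H$ goes to infinity almost surely, at a stretched exponential speed. The argument cuts time into blocks of geometrically increasing length and applies the Borel--Cantelli lemma. It needs no potential theory and no infinite invariant measure.
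\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main results}

Fix $d\geq2$, and write $|\cdot|$ for the Euclidean norm of $\R^d$ and for the associated norms of linear forms and matrices. An element $\gamma=(B,A)$ of the group $\Aff(\R^d)=\R^d\rtimes\GL_d(\R)$ is the map $x\mapsto Ax+B$. Given independent random elements $\gamma_n=(B_n,A_n)$, $n\geq1$, of this group, all with law $\mu$, we put
\[
L_n:=\gamma_n\cdots\gamma_1,\qquad X_n^x:=L_nx\qquad(x\in\R^d),
\]
so that $X^x_{n+1}=A_{n+1}X^x_n+B_{n+1}$. Let $\overline\mu$ be the law of $A_1$, and let $\Gamma_\mu$ and $\Gamma_{\overline\mu}$ be the closed semigroups generated by the supports of $\mu$ and $\overline\mu$. The recursion is \emph{critical} when the top Lyapunov exponent $\lambda_1:=\lim_n\frac1n\E\ln|A_n\cdots A_1|$ is zero.

\paragraph{Local contraction.}
In the critical case two trajectories need not approach each other. The following theorem says that they do so along the times at which one of them stays bounded. Our purpose is to give it a short proof.

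\begin{theo}[Aoun--Brofferio--Peign\'e {\cite[Theorem 1]{ABP}}]\label{thm.contraction}
Let $d\geq2$. Suppose that
\[
\E\bigl[(\ln^+|A_1|+\ln^+|A_1^{-1}|+\ln^+|B_1|)^2\bigr]<+\infty,
\]
that $\lambda_1=0$, that $\Gamma_{\overline\mu}$ is strongly irreducible and proximal, and that no point of $\R^d$ is fixed by all of $\Gamma_\mu$. If $\tilde v\in(\R^d)^*$ and $I\subset\R$ is a compact interval, then
\begin{equation}\label{eq.direction}
\P\Bigl(\forall\,x,y\in\R^d,\ \ \tilde v(X_n^x-X_n^y)\,\one_{\tilde vX_n^x\in I}\longrightarrow0\Bigr)=1.
\end{equation}
If $K\subset\R^d$ is compact, then
\begin{equation}\label{eq.compact}
\P\Bigl(\forall\,x,y\in\R^d,\ \ |X_n^x-X_n^y|\,\one_{X_n^x\in K}\longrightarrow0\Bigr)=1.
\end{equation}
\end{theo}

\paragraph{Escape of hyperplanes.}
For an affine hyperplane $H\subset\R^d$, the hyperplane $L_n^{-1}H$ consists of the starting points whose trajectory lies in $H$ at time $n$. We obtain Theorem~\ref{thm.contraction} from a stronger statement.

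\begin{theo}\label{thm.escape}
Let $\mu$ be as in Theorem~\ref{thm.contraction}. There is $\alpha=\alpha(\mu)>0$ such that, for each affine hyperplane $H\subset\R^d$, almost surely
\[
\dist(0,L_n^{-1}H)\geq\exp(n^\alpha)\qquad\text{for all large }n.
\]
\end{theo}

This also gives a speed in \eqref{eq.direction} and \eqref{eq.compact}: both quantities are almost surely $O(\exp(-n^\alpha))$, by \eqref{eq.ratio} below.

\paragraph{The crossing theorem.}
Theorem~3 of \cite{ABP} is another direct consequence. Here $[s,t]$ denotes the segment joining two real numbers $s$ and $t$, in either order.

\begin{coro}\label{cor.crossing}
Let $\mu$ be as in Theorem~\ref{thm.contraction} and let $\tilde v\in(\R^d)^*$ be non-zero. Almost surely, for all $x,y\in\R^d$ and all non-degenerate compact intervals $I$, only finitely many $n$ satisfy $[\tilde vX_n^x,\tilde vX_n^y]\supset I$.
\end{coro}

\subsection{Context and prior results}

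\paragraph{Scalar linear parts.}
Local contraction was discovered by Babillot, Bougerol and \'Elie \cite{BBE}. Brofferio \cite{Bro-how} derived it from the convergence to infinity of a right random walk on the affine group, which she proved by potential theory. When $d=1$, the sequence $L_n^{-1}H$ is the orbit of a point under the right random walk $\gamma_1^{-1}\cdots\gamma_n^{-1}$. The idea of passing through a statement like Theorem~\ref{thm.escape} is therefore hers. She also studied the speed of local contraction for scalar and for triangular linear parts \cite{Bro-speed}. We make no attempt to optimise $\alpha$.

\paragraph{Matrix linear parts.}
A class of recursions with non-negative coefficients was treated in \cite{BPP}. The closest work to ours is \cite{ABP}, which contains the only earlier proof of Theorem~\ref{thm.contraction} that we know of. It constructs an invariant Radon measure on pairs of points, fibred over a stationary random line, and proves a logarithmic moment bound for that line. It then shows that the two-point motion is dissipative, by extending a theorem of Guivarc'h, Keane and Roynette \cite{GKR} with the help of the Chacon--Ornstein theorem and a rigidity argument. Oseledets' theorem finally gives the result for all starting points. Under stronger moment assumptions, Theorem~\ref{thm.contraction} and the recurrence theorem of \cite{ABP-rec} imply that the invariant Radon measure is unique up to scaling \cite[Corollary 2]{ABP}.

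\paragraph{Origin of the tools.}
Apart from textbook facts, we quote two results of Benoist and Quint \cite{BQ}: the central limit theorem for products of random matrices, and the martingale decomposition behind it, obtained by Gordin's method. They concern the linear parts alone, and \cite{ABP} relies on the same article. Lemma~\ref{lem.thin} adapts Furstenberg's argument on subspaces of maximal mass \cite{Furstenberg}; see also \cite[Chapter III, Proposition 2.3]{BL}. Making a walk lazy, and obtaining an invariant measure as a weak limit in the manner of Krylov and Bogolyubov, are standard devices. So is multiplying conditional probabilities over successive scales, as in regularity estimates for stationary measures. Quantitative non-concentration estimates for random walks on linear groups can be found in \cite{HS,BB}; a qualitative one is enough here, and we prove it.

\subsection{Strategy of the proof and organisation of the paper}

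Cut time at the powers of $4$. Let $b_j$ be the point that the recursion would reach at time $4^{j+1}$ if it were restarted from the origin at time $4^j$. About $\log_4n$ blocks are completed before time $n$, and we count two kinds of them.

\paragraph{Blocks that forget the past.}
At time $4^j$ the trajectories issued from a large ball have size $\exp(O(2^j))$. By the central limit theorem, the next block contracts by a factor of this order with probability bounded below. All these trajectories then end the block very close to $b_j$. This happens for a positive proportion of the blocks.

\paragraph{Blocks that aim at $H$.}
Pull $H$ back from time $n$ to time $4^{j+1}$. The resulting hyperplane is independent of $b_j$, so it passes very close to $b_j$ with a probability that tends to $0$ as $j\to\infty$. Since $b_j$ does not involve earlier blocks, these probabilities multiply. The chance that a fixed proportion of the blocks aim at $H$ in this sense is thus smaller than any power of $1/n$.

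Hence, for large $n$, some late block forgets the past and does not aim at $H$. No trajectory issued from the large ball can then be in $H$ at time $n$.

\paragraph{Organisation of the paper.}
Section~\ref{sec.setting} states the results we quote and makes a reduction. Section~\ref{sec.forget} counts the blocks of the first kind. Section~\ref{sec.proof} counts those of the second kind and proves the main results, using a non-concentration property that is established in Section~\ref{sec.nonconc}.

\section{Setting and preliminary results}\label{sec.setting}

We name the assumptions of Theorem~\ref{thm.contraction} as follows. They are in force from now on, together with $d\geq2$ and $\lambda_1=0$.

\medskip
\noindent\textbf{Hypothesis M}: \textit{$\ln^+|A_1|$, $\ln^+|A_1^{-1}|$ and $\ln^+|B_1|$ are square integrable.}

\medskip
\noindent\textbf{Hypothesis I}: \textit{No finite non-empty family of non-zero proper subspaces of $\R^d$ is permuted by $\overline\mu$-almost every matrix.}

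\medskip
\noindent\textbf{Hypothesis P}: \textit{Some element of $\Gamma_{\overline\mu}$ has a simple dominant eigenvalue.}

\medskip
\noindent\textbf{Hypothesis F}: \textit{No point of $\R^d$ is fixed by $\mu$-almost every map.}

\medskip
Since stabilisers are closed subgroups, \textbf{I} and \textbf{F} are equivalent to the corresponding conditions on $\Gamma_{\overline\mu}$ and $\Gamma_\mu$. Empty products are equal to the identity.

\subsection{Linear actions}

We view linear forms as row vectors, and write $[w]$ for the class of a non-zero vector $w$ in projective space.

\begin{theo}[Benoist--Quint \cite{BQ}]\label{thm.BQ}
Assume \textbf{M}, \textbf{I}, \textbf{P} and $\lambda_1=0$.
\begin{enumerate}
\item[(a)] The variables $n^{-1/2}\ln|A_n\cdots A_1|$ converge in law to a centred Gaussian variable with positive variance.
\item[(b)] There is a continuous function $\psi$ on $\mathbf P((\R^d)^*)$ such that, for every $\tilde v\neq0$,
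\[
\E\Bigl[\ln\frac{|\tilde vA_1|}{|\tilde v|}+\psi([\tilde vA_1])\Bigr]=\psi([\tilde v]).
\]
\end{enumerate}
\end{theo}

Part (a) is \cite[Theorem 1.1]{BQ}. It requires $\Gamma_{\overline\mu}$ to be unbounded in $\mathrm{PGL}_d(\R)$, which follows from \textbf{P} and $d\geq2$. Part (b) is the solution of the cohomological equation in \cite[Sections 1.4 and 4.3]{BQ}, applied to the law of the transpose of $A_1$. That law has the same moments and Lyapunov exponent as $\overline\mu$, and it also satisfies \textbf{I} and \textbf{P}.

\subsection{Affine actions}

We measure the size of $\gamma=(B,A)$ by $\kappa(\gamma):=\ln(1+|A|+|B|)\geq0$. Then
\begin{equation}\label{eq.kappa}
\kappa(\gamma'\gamma)\leq\kappa(\gamma')+\kappa(\gamma),
\qquad
|\gamma x|\leq e^{\kappa(\gamma)}\max\{1,|x|\}.
\end{equation}

\begin{lemma}\label{lem.size}
There is $C>0$ such that $\E[\kappa(L_n)^2]\leq Cn$ for all $n\geq1$.
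\end{lemma}

\begin{proof}
The product $L_n$ has the same law as
\[
\gamma_1\cdots\gamma_n=\Bigl(\sum_{k=1}^nA_1\cdots A_{k-1}B_k,\ A_1\cdots A_n\Bigr),
\]
and
\[
\kappa(\gamma_1\cdots\gamma_n)\leq\ln(n+2)+\max_{0\leq k\leq n}\ln|A_1\cdots A_k|+\max_{1\leq k\leq n}\ln^+|B_k|.
\]
The square of the last term is at most $\sum_{k\leq n}(\ln^+|B_k|)^2$, whose expectation is $O(n)$. For the middle term, which is non-negative, fix a unit linear form $\tilde v$. By Theorem~\ref{thm.BQ}(b),
\[
Z_k:=\ln|\tilde vA_1\cdots A_k|+\psi([\tilde vA_1\cdots A_k])
\]
is a martingale, and $|Z_k-Z_{k-1}|\leq\ln^+|A_k|+\ln^+|A_k^{-1}|+2\sup|\psi|$. Doob's inequality gives $\E[\max_{k\leq n}Z_k^2]=O(n)$. This suffices, because $\psi$ is bounded and $|A|\leq\sqrt d\,\max_i|\tilde e_iA|$, where the $\tilde e_i$ are the coordinate forms.
\end{proof}

\subsection{Reduction to a lazy walk}\label{sec.lazy}

Let $T_n$ be the number of heads in the first $n$ tosses of a fair coin, independent of $(\gamma_k)$. Then $(L_{T_n})_n$ is a left random walk with step law $\mu':=\frac12(\delta_{\mathrm{id}}+\mu)$. This law satisfies \textbf{M}, \textbf{I}, \textbf{P} and \textbf{F}. Its top exponent is $\lambda_1/2=0$, because $T_n/n\to1/2$ and $\frac1n\ln|A_n\cdots A_1|\to\lambda_1$ almost surely \cite{FK}. Since $T_n\leq n$ and $(T_n)$ almost surely visits every positive integer, Theorem~\ref{thm.escape} for $\mu'$ implies Theorem~\ref{thm.escape} for $\mu$, with the same $\alpha$.

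Write $\beta_n(k):=\P(T_n=k)$, so that $\mu'^{*n}=\sum_k\beta_n(k)\mu^{*k}$. In total variation norm,
\[
\|\mu'^{*(n+1)}-\mu'^{*n}\|\leq\frac12\sum_k|\beta_n(k-1)-\beta_n(k)|=\max_k\beta_n(k)\longrightarrow0.
\]
In proving Theorem~\ref{thm.escape} we may therefore add the following assumption.

\medskip
\noindent\textbf{Hypothesis L}: \textit{$\|\mu^{*(n+1)}-\mu^{*n}\|\to0$ as $n\to\infty$.}

\section{Blocks that forget the past}\label{sec.forget}

For $j\geq0$, set
\[
g_j=(b_j,a_j):=\gamma_{4^{j+1}}\cdots\gamma_{4^j+1},\qquad r_j:=\exp(2^j).
\]
The blocks $g_j$ are independent, $g_j$ has the law of $L_{3\cdot4^j}$, and $L_{4^{j+1}}=g_jL_{4^j}$. We call the index $j$ \emph{forgetful} if
\begin{equation}\label{eq.forget}
|X^x_{4^{j+1}}-b_j|\leq1/r_j\qquad\text{whenever }|x|\leq r_j.
\end{equation}

\begin{prop}\label{prop.forget}
There is $p>0$ such that, almost surely, for all large $J$, at least $2pJ$ of the indices $0\leq j<J$ are forgetful.
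\end{prop}

\begin{proof}
We use twice the strong law of large numbers for martingales: if a sequence of martingale differences is bounded in $L^2$, its Ces\`aro means tend to $0$ almost surely.

\medskip
\noindent\emph{Step 1: the past has moderate size for half of the indices.}
Put $Y_j:=2^{-j}\kappa(L_{4^j})$ and $\xi_j:=2^{-j}\kappa(g_j)$. By \eqref{eq.kappa}, $2Y_{j+1}\leq Y_j+\xi_j$. Summing over $j<J$ gives
\[
\sum_{j<J}Y_j\leq2Y_0+\sum_{j<J}\xi_j.
\]
The $\xi_j$ are independent, and Lemma~\ref{lem.size} gives $\E[\xi_j^2]\leq c^2$ with $c:=\sqrt{3C}$. By the strong law, almost surely $\sum_{j<J}Y_j\leq2cJ$ for all large $J$. For such $J$, the event
\[
U_j:=\{Y_j\leq4c\}
\]
occurs for at least $J/2$ of the indices $j<J$.

\medskip
\noindent\emph{Step 2: a positive proportion of these blocks contract strongly.}
Let
\[
U_j':=\{\ln|a_j|\leq-(4c+2)2^j\}.
\]
By Theorem~\ref{thm.BQ}(a), $\P(U'_j)$ tends to a limit $q>0$. The event $U_j$ depends only on $\gamma_1,\dots,\gamma_{4^j}$, and $U_j'$ only on $g_j$. So the variables $\one_{U_j}(\one_{U'_j}-\P(U'_j))$ are bounded martingale differences. The strong law and Step~1 yield
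\[
\liminf_{J\to\infty}\frac1J\sum_{j<J}\one_{U_j\cap U'_j}\geq\frac q2\qquad\text{a.s.}
\]
On $U_j\cap U'_j$ the index $j$ is forgetful. Indeed, for $|x|\leq r_j$, \eqref{eq.kappa} gives
\[
|X^x_{4^{j+1}}-b_j|=|a_jL_{4^j}x|\leq r_j^{-(4c+2)}\,r_j^{4c}\,r_j=1/r_j.
\]
We may thus take $p:=q/5$.
\end{proof}

\section{Proof of the main theorems}\label{sec.proof}

The remaining ingredient is the following fact, whose proof is given in Section~\ref{sec.nonconc}.

\begin{prop}\label{prop.nonconc}
Assume \textbf{I}, \textbf{F} and \textbf{L}. If $n_i\to\infty$ and $\varepsilon_i\to0$, then
\[
\sup_H\,\P\bigl(\dist(X^0_{n_i},H)\leq\varepsilon_i\bigr)\longrightarrow0,
\]
the supremum being over all affine hyperplanes of $\R^d$.
\end{prop}

As $b_j$ has the law of $X^0_{3\cdot4^j}$, it follows that, under \textbf{L},
\begin{equation}\label{eq.theta}
\theta_j:=\sup_H\,\P\bigl(\dist(b_j,H)\leq1/r_j\bigr)\longrightarrow0.
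\end{equation}

\subsection{Blocks that aim at a hyperplane}

Fix an affine hyperplane $H$. For $n\geq1$, define $J=J(n)$ by $4^J\leq n<4^{J+1}$. For $0\leq j<J$, set
\[
H_{j,n}:=(\gamma_n\cdots\gamma_{4^{j+1}+1})^{-1}H,
\qquad
E_{j,n}:=\{\dist(b_j,H_{j,n})\leq1/r_j\}.
\]
Thus $X_n^x\in H$ if and only if $X^x_{4^{j+1}}\in H_{j,n}$. Let $N_n:=\sum_{j<J}\one_{E_{j,n}}$.

\begin{prop}\label{prop.aim}
Assume \textbf{L} and let $p>0$. Almost surely, $N_n<pJ(n)$ for all large $n$.
\end{prop}

\begin{proof}
The hyperplane $H_{j,n}$ and the events $E_{i,n}$ with $i>j$ depend only on $(\gamma_k)_{k>4^{j+1}}$. This family is independent of $b_j$, so conditionally on it $E_{j,n}$ has probability at most $\theta_j$. Let $u:=16^{1/p}$. Conditioning in this way for $j=0,1,\dots,J-1$ in turn, we get
\[
\E[u^{N_n}]\leq\prod_{j<J}(1+u\theta_j).
\]
By \eqref{eq.theta}, the product is at most $2^J$ when $J$ is large. Markov's inequality then gives
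\[
\P(N_n\geq pJ)\leq16^{-J}2^J=8^{-J}.
\]
Each value of $J$ corresponds to fewer than $4^{J+1}$ integers $n$. These probabilities are therefore summable in $n$, and the Borel--Cantelli lemma applies.
\end{proof}

\subsection{Proof of Theorems~\ref{thm.escape} and~\ref{thm.contraction}}

\begin{proof}[Proof of Theorem~\ref{thm.escape}]
By Section~\ref{sec.lazy} we may assume \textbf{L}. Let $p$ be given by Proposition~\ref{prop.forget}. Together with Proposition~\ref{prop.aim}, it shows that almost surely, for all large $n$, there are more than $pJ$ forgetful indices $j<J=J(n)$ for which $E_{j,n}$ fails. Let $j$ be the largest of them, so that $j>pJ-1$. If $|x|\leq r_j$, then by \eqref{eq.forget}
\[
|X^x_{4^{j+1}}-b_j|\leq1/r_j<\dist(b_j,H_{j,n}).
\]
Hence $X^x_{4^{j+1}}\notin H_{j,n}$, which means that $x\notin L_n^{-1}H$. Therefore
\[
\ln\dist(0,L_n^{-1}H)\geq2^j\geq2^{pJ-1}\geq\tfrac12(n/4)^{p/2},
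\]
and the theorem holds with $\alpha:=p/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.contraction}]
We may assume $\tilde v\neq0$. Put $\tilde w_n:=\tilde vA_n\cdots A_1$ and $D_n:=\dist(0,L_n^{-1}\ker\tilde v)$. Since $\tilde vX_n^x=\tilde w_nx+\tilde vX_n^0$, we have $|\tilde vX_n^0|=D_n|\tilde w_n|$, and so $|\tilde vX_n^x|\geq(D_n-|x|)\,|\tilde w_n|$. As soon as $D_n>|x|$,
\begin{equation}\label{eq.ratio}
|\tilde v(X_n^x-X_n^y)|\leq|\tilde w_n|\,|x-y|\leq\frac{|x-y|}{D_n-|x|}\,|\tilde vX_n^x|.
\end{equation}
By Theorem~\ref{thm.escape}, $D_n\to\infty$ on an event of probability one that does not depend on $x$ or $y$. This proves \eqref{eq.direction}. Applying it to the $d$ coordinate forms gives \eqref{eq.compact}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.crossing}]
Almost surely, the conclusion of Theorem~\ref{thm.escape} holds for all the hyperplanes $H_t:=\{z\mid\tilde vz=t\}$ with $t\in\Q$. Given $I$, choose $t\in I\cap\Q$. If $[\tilde vX_n^x,\tilde vX_n^y]\supset I$, then $L_n^{-1}H_t$ meets the segment joining $x$ and $y$. Hence $\dist(0,L_n^{-1}H_t)\leq\max\{|x|,|y|\}$, which holds for only finitely many $n$.
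\end{proof}

\section{Non-concentration near hyperplanes}\label{sec.nonconc}

We now prove Proposition~\ref{prop.nonconc} by compactness. The hyperplanes may go to infinity, so we record their position in an extra coordinate. Let $\Aff(\R^d)$ act linearly on $V:=\R^d\times\R\times\R$ by
\[
(B,A)(z,s,t):=(Az+sB,\,s,\,t).
\]
This action preserves the subspace $V_0:=\R^d\times\{0\}\times\{0\}$ and each of its translates, and it fixes $e:=(0,0,1)$. Call a linear subspace of $V$ \emph{thin} if it contains neither $V_0$ nor $e$. Subspaces of a thin subspace are thin, and so are its images under the group. For a measure $\nu$ on $\mathbf P(V)$ and a subspace $W\subset V$, we write $\nu(W)$ for $\nu(\mathbf P(W))$.

\subsection{Invariant measures do not charge thin subspaces}

\begin{lemma}\label{lem.thin}
Assume \textbf{I} and \textbf{F}. If $\nu$ is a probability measure on $\mathbf P(V)$ with $\mu*\nu=\nu$, then $\nu(W)=0$ for every thin subspace $W$.
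\end{lemma}

\begin{proof}
Suppose not, and let $k$ be the least dimension of a thin subspace of positive mass.

\medskip
\noindent\emph{Step 1: a finite invariant family.}
Two distinct thin subspaces of dimension $k$ meet in a null set, so the masses of all these subspaces have sum at most $1$. The largest mass $m>0$ is therefore attained, and the subspaces attaining it form a finite family $\cW$. For $W\in\cW$,
\[
m=\int\nu(\gamma^{-1}W)\,d\mu(\gamma)\qquad\text{and}\qquad\nu(\gamma^{-1}W)\leq m\ \text{ for all }\gamma.
\]
Hence $\mu$-almost every $\gamma$ permutes $\cW$. The intersections $W\cap V_0$, $W\in\cW$, are proper subspaces of $V_0\simeq\R^d$, permuted by $\overline\mu$-almost every matrix. By \textbf{I}, they are all zero.

\medskip
\noindent\emph{Step 2: a finite invariant set.}
Pick a non-zero vector $(z,s,t)$ in a member of $\cW$. By Step~1, $(s,t)\neq(0,0)$, and each member of $\cW$ meets each translate of $V_0$ in at most one point. So
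\[
O:=\{z'\in\R^d\mid(z',s,t)\in W\text{ for some }W\in\cW\}
\]
is finite and non-empty, and $AO+sB=O$ for $\mu$-almost every $(B,A)$.

If $s\neq0$, the barycentre of $s^{-1}O$ is fixed by $\mu$-almost every map, contrary to \textbf{F}. If $s=0$, then $t\neq0$, and $0\notin O$ because no member of $\cW$ contains $e$. The lines spanned by the points of $O$ are then permuted by $\overline\mu$-almost every matrix. As $d\geq2$, this contradicts \textbf{I}.
\end{proof}

\subsection{Application to the affine recursion}

\begin{proof}[Proof of Proposition~\ref{prop.nonconc}]
Suppose the conclusion fails. After passing to a subsequence, there are $\eta>0$, unit linear forms $\tilde v_i$ and real numbers $t_i$ such that
\begin{equation}\label{eq.concentrated}
\P\bigl(|\tilde vX^0_{n_i}-t_i|\leq\varepsilon_i\bigr)\geq\eta
\qquad\text{for }\tilde v=\tilde v_i\text{ and all }i.
\end{equation}
Let $\nu_i$ be the law of the point $L_{n_i}[(0,1,t_i)]=[(X^0_{n_i},1,t_i)]$ of the compact space $\mathbf P(V)$. Passing to a further subsequence, we may assume that $\tilde v_i$ tends to a unit form $\tilde v_\infty$ and that $\nu_i$ tends weakly to a probability measure $\nu$. The action is continuous, so $\mu*\nu_i\to\mu*\nu$ weakly. By \textbf{L}, $\|\mu*\nu_i-\nu_i\|\to0$. Hence $\mu*\nu=\nu$.

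Consider the continuous function on $\mathbf P(V)$ given by
\[
f([(z,s,t)]):=\frac{|\tilde v_\infty z-t|}{(|z|^2+s^2+t^2)^{1/2}}.
\]
At the point $[(X^0_{n_i},1,t_i)]$ the denominator is at least $\max\{1,|X^0_{n_i}|\}$. So \eqref{eq.concentrated} gives
\[
\nu_i\bigl(f\leq\varepsilon_i+|\tilde v_\infty-\tilde v_i|\bigr)\geq\eta.
\]
For each $\varepsilon>0$ the set $\{f\leq\varepsilon\}$ is closed, and therefore $\nu(f\leq\varepsilon)\geq\eta$. Letting $\varepsilon\to0$, we find that the subspace
\[
W:=\{(z,s,t)\in V\mid\tilde v_\infty z=t\}
\]
has mass at least $\eta$. But $e\notin W$, and $V_0\not\subset W$ since $\tilde v_\infty\neq0$. Thus $W$ is thin, which contradicts Lemma~\ref{lem.thin}.
\end{proof}

\end{document}
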